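\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bT}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\notion}[1]{{\bf\textit{#1}}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Area}{Area}
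\DeclareMathOperator{\Mink}{Mink}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\crad}{crad}

\begin{document}
\title{Natural parametrization of the percolation interface:\\ power rate of convergence and arbitrary Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the interface of critical site percolation on the triangular lattice converges to naturally parametrized $\SLE_6$ at a power rate, in the H\"older norm of every exponent below $4/7$. This range of exponents is optimal. The only assumption on the Jordan domain is an interior cone condition at the two marked points. Without any assumption, we show that convergence in the natural parametrization holds up to a translation of time. No translation is needed if the marked points are joined by a curve of box dimension less than $7/4$, and we show that this can fail at dimension $7/4$.
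\end{abstract}

\section{Introduction}
By the work of Smirnov \cite{Smi01} and of Camia and Newman \cite{CN07}, the interface of critical site percolation on the triangular lattice converges, as an unparametrized curve, to Schramm's $\SLE_6$ \cite{Sch00}. The lattice curve also has a clock, namely its number of steps. The continuum counterpart is the natural parametrization introduced by Lawler and Sheffield \cite{LS11}, which Lawler and Rezaei \cite{LR15} identified with Minkowski content.

Lawler and Viklund \cite{LV21} proved convergence in this parametrization for loop-erased random walk. For percolation, Garban, Pete, and Schramm \cite{GPS13} constructed the limit of the counting measure on the interface. Holden, Li, and Sun \cite[Theorem~1.4]{HLS22} then proved convergence in the natural parametrization, for the uniform distance and in domains with smooth boundary. Du, Gao, Li, and Zhuang \cite{DGLZ22} showed that the time per step in that theorem can be taken to be a constant multiple of $\eta^{7/4}$, where $\eta$ is the mesh size. The recent preprint \cite{Ope26} treats the counting measure of square-lattice FK interfaces in a square. A power rate of convergence for the percolation interface was obtained by Binder and Richards \cite{BR24}, for the capacity parametrization and for the curve stopped before its target.

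In this paper we strengthen the theorem of Holden, Li, and Sun in two ways.
\begin{enumerate}
\item We prove a power rate of convergence in the natural parametrization, in the optimal range of H\"older norms.
\item We remove the smoothness assumption. A rough boundary turns out to matter only at the two marked points, and there the threshold is dimension $7/4$.
\end{enumerate}

\subsection{The rate of convergence under the natural parametrization}
A \notion{marked domain} $(\Omega,a,b)$ is a bounded Jordan domain with two distinct boundary points. Let $\eta\bT$ be the triangular lattice with edge length $\eta$, and call the midpoints of its edges \notion{mid-edges}. An \notion{$\eta$-polygon} is a Jordan domain bounded by a cycle of $\eta\bT$; its marked points are always mid-edges. In a marked $\eta$-polygon $(D,a,b)$, color the counterclockwise boundary arc from $a$ to $b$ black, the other arc white, and the inner vertices by independent fair coins. The \notion{interface} $\gamma_\eta$ is the path from $a$ to $b$ on the dual hexagonal lattice that keeps white on its left and black on its right. A \notion{step} of $\gamma_\eta$ runs through one triangle, from one mid-edge to the next.

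Let $d_\cU$ be the uniform distance between curves modulo increasing reparametrization. Marked $\eta$-polygons $(\Omega_\eta,a_\eta,b_\eta)$ form an \notion{approximation} of $(\Omega,a,b)$ if their two boundary arcs converge in $d_\cU$ to those of $\Omega$ as $\eta\to0$. Their interfaces then converge in law for $d_\cU$ to the chordal $\SLE_6$ curve $\gamma$ on $(\Omega,a,b)$ \cite{Smi01,CN07}; see also \cite{KS17}. An example is the \notion{inner approximation}. Here $\Omega_\eta$ is the component, containing a fixed point, of the interior of the union of the closed triangles contained in $\Omega$, and $a_\eta\to a$, $b_\eta\to b$ are arbitrary. (The Riemann maps converge uniformly by \cite[Corollary~2.4]{Pom92}.)

\begin{definition}
For $A\subset\C$, let $A^s$ be its closed $s$-neighborhood, and set
\[
\cM_s(A)=s^{-1/4}\Area(A^s),\qquad \Mink(A)=\lim_{s\to0}\cM_s(A)\quad\text{if the limit exists}.
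\]
A parametrization $\wh\gamma$ of $\gamma$ is \notion{natural} if $\Mink(\wh\gamma[t,t'])=t'-t$ for all $t<t'$ in its time interval.
\end{definition}

Let $\wh\gamma_\eta:[0,T_\eta]\to\C$ be $\gamma_\eta$ run at constant speed, each step taking time $c_*\eta^{7/4}$. Here $c_*$ is an absolute constant, defined in Section~\ref{sec:length}. For $\alpha\in(0,1)$ write $[g]_\alpha=\sup_{t\ne t'}|g(t)-g(t')|/|t-t'|^\alpha$. Given curves $\gamma^j:[0,T_j]\to\C$, $j=1,2$, let $g(t)=\gamma^1(tT_1)-\gamma^2(tT_2)$ for $t\in[0,1]$, and set
\[
\rho(\gamma^1,\gamma^2)=|T_1-T_2|+\sup|g|,\qquad \rho_\alpha(\gamma^1,\gamma^2)=\rho(\gamma^1,\gamma^2)+[g]_\alpha .
\]
The theorem of \cite{HLS22}, with the normalization of \cite{DGLZ22}, says that $\wh\gamma_\eta\to\wh\gamma$ in law for $\rho$ when $\partial\Omega$ is smooth.

\begin{definition}\label{def:cone}
A marked domain satisfies the \notion{cone condition} if there are $c>0$ and a unit speed curve $\ell:[0,l]\to\ol\Omega$ from $a$ to $b$ with $\dist(\ell(t),\partial\Omega)\ge c\min\{t,l-t\}$. An approximation of such a domain is \notion{accurate} if the following hold for some $M$ and all small $\eta$.
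\begin{itemize}
\item[(i)] Every point of $\partial\Omega_\eta$ is within $M\eta$ of $\C\setminus\Omega$, and every point of $\partial\Omega$ is within $M\eta$ of $\C\setminus\Omega_\eta$.
\item[(ii)] Some curve $\ell_\eta$ in $\Omega_\eta$ from $a_\eta$ to $b_\eta$ agrees with $\ell$, apart from initial and final pieces of the two curves of length at most $M\eta$.
\end{itemize}
\end{definition}
The cone condition does not restrict $\partial\Omega$ away from $a$ and $b$; the boundary may even have positive area. The inner approximation is accurate if $a_\eta,b_\eta$ lie on the edges where $\ell$, followed in both directions from its midpoint, first leaves $\Omega_\eta$. Smooth domains, discretized as in \cite{HLS22}, are also covered.

\begin{theorem}\label{thm:rate}
Suppose $(\Omega,a,b)$ satisfies the cone condition, and fix an accurate approximation. Then $\gamma$ a.s.\ has a natural parametrization $\wh\gamma:[0,T]\to\ol\Omega$ with $T<\infty$. For every $\alpha<4/7$ there are $u>0$ and $C<\infty$ such that for all small $\eta$ one can couple $\gamma_\eta$ and $\gamma$ so that
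\[
\P\big[\rho_\alpha(\wh\gamma_\eta,\wh\gamma)>\eta^u\big]\le C\eta^u\qquad\text{and}\qquad \E|T_\eta-T|\le C\eta^u.
\]
\end{theorem}
Convergence fails for $\alpha=4/7$. Indeed, a $\rho_{4/7}$-limit of Lipschitz curves has modulus of continuity $o(t^{4/7})$, hence zero Minkowski content. (The H\"older regularity of naturally parametrized SLE itself was studied by Zhan \cite{Zha19}.) A power rate also requires some hypothesis at the marked points, since inner approximations of an exponential cusp stay at distance of order $1/\log(1/\eta)$ from its tip. We do not determine the best exponent $u$.

\subsection{The natural parametrization in an arbitrary Jordan domain}
In a general domain the curve may need infinite time to leave $a$ or to reach $b$, a possibility noted in \cite{Zha19}. We therefore allow $\wh\gamma$ to be defined on an unbounded interval. In the first assertion below, every curve is extended to $\R$ by keeping it at its endpoints outside its time interval.

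\begin{theorem}\label{thm:Jordan}
Let $(\Omega,a,b)$ be any marked domain, with any approximation.
\begin{enumerate}
\item\label{item:all} Almost surely $\gamma$, without its two endpoints, has a natural parametrization $\wh\gamma$ by an open interval. Along any sequence $\eta\to0$ there is a coupling in which
\[
\inf_{t_0\in\R}\ \sup_{t\in\R}|\wh\gamma_\eta(t_0+t)-\wh\gamma(t)|\to0\quad\text{in probability}.
\]
\item\label{item:test} Suppose that there are curves $\ell_\eta$ in $\ol{\Omega_\eta}$ from $a_\eta$ to $b_\eta$ with
\begin{equation}\label{eq:test}
\sum_{k\ge0}\sup_\eta\cM_{2^{-k}}(\ell_\eta)<\infty .
\end{equation}
Then the interval is a.s.\ bounded and, taking it to start at $0$, $\wh\gamma_\eta\to\wh\gamma$ in law for $\rho$.
\end{enumerate}
\end{theorem}
If $a$ and $b$ are joined in $\Omega$ by a curve $\ell$ with $\sum_k\cM_{2^{-k}}(\ell)<\infty$, then \eqref{eq:test} holds for the inner approximation marked at the exits of $\ell$. In particular it suffices that $\ell$ have upper box dimension less than $7/4$. We do not claim that \eqref{eq:test} is necessary for every domain, but it is exact for the following family, in which the dimension is $7/4$.

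\begin{proposition}\label{prop:spiral}
For $q\ge0$ let $g(\theta)=\theta^{-1/7}(\log\theta)^{-q}$ and $\Omega=\{g(\theta+v)e^{i\theta}:\theta>10,\ 0<v<\pi\}$. Let $\ell$ be the spiral $v=\pi/2$, with endpoints $a=0$ and $b$. Then $\sum_k\cM_{2^{-k}}(\ell)<\infty$ if and only if $q>4/7$. If $q\le4/7$, then the time interval of $\wh\gamma$ is unbounded with positive probability, and $T_\eta$ is not tight for any approximation.
\end{proposition}

Let us comment on the proofs, which have two main ingredients. The first is a bound on the length of the interface near the boundary that holds uniformly over all polygons (Section~\ref{sec:boundary}). The dimension of the intersection of SLE with a general boundary was studied by Garban, Rohde, and Schramm \cite{GRS12}, but we need an estimate that is valid down to the lattice scale. The second is a comparison, with a power error, between the number of steps in a subarc and the area of its neighborhood (Section~\ref{sec:length}). As in the $L^2$ arguments of \cite{GPS13,LR15,HLS22}, we compare counts at two scales, and we use the coupling of faces from \cite{GPS13}. We avoid two-point decoupling altogether: distant boxes give martingales that move at different times, so they are exactly orthogonal. Section~\ref{sec:cross} provides crossing estimates, Section~\ref{sec:curve} gives the rate for unparametrized curves in the form we need, and Section~\ref{sec:conv} concludes.

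\section{Preliminaries}\label{sec:pre}
In this section we fix notation and state the known results that we use.

\subsection{Basic notations}
By scaling, we assume that all marked domains and their approximations lie in the unit disk $\D$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute in statements about general polygons, and otherwise may depend on the domain and its approximation. An \notion{$m$-box} is a square of the grid $m\Z^2$, and a \notion{dyadic} number is an integer power of $2$. For a subarc $\beta$ of $\gamma_\eta$, let $T(\beta)$ be the time that $\wh\gamma_\eta$ takes to traverse it.

We have $\Area(A^{\lambda s})\le\lambda^2\Area(A^s)$ for $\lambda\ge1$ \cite{Kne51}. Hence if $A,A'\subset\ol\D$ are at Hausdorff distance at most $\eps\le s\le1$, then
\begin{equation}\label{eq:area}
|\cM_s(A)-\cM_s(A')|\le C\eps s^{-5/4}.
\end{equation}

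\subsection{Conformal maps and $\SLE_6$}
For a simply connected domain $D$, write $d(z)=d_D(z)=\dist(z,\C\setminus D)$. Let $\hyp$ be the hyperbolic distance of curvature $-1$; its density lies between $1/(2d)$ and $2/d$. A conformal map $\psi:D\to\D$ is \notion{centered at} $z_0$ if $\psi(z_0)=0$. For such a map, any $z\in D$, and any curve $P$ in $D$, the Koebe and Beurling estimates give
\begin{align}
d(z)&\ge c(1-|\psi(z)|)^2d(z_0)\ge ce^{-2\hyp(z_0,z)}d(z_0),\label{eq:Koebe}\\
\diam\psi(P)&\le C\big(\diam P/d(z_0)\big)^{1/2}.\label{eq:Beur}
\end{align}
Given marked points $a,b$, let $S_D(z)=\sin\arg\phi(z)$, where $\phi$ maps $(D,a,b)$ conformally to $(\bH,0,\infty)$. By \cite[Theorem~2.4]{LR15}, for $\SLE_6$ on $(D,a,b)$ and $s\le d(z)/2$,
\begin{equation}\label{eq:Green}
\P[\dist(z,\gamma)\le s]=\hat c\,\big(s/\crad_D(z)\big)^{1/4}S_D(z)^{1/3}\big(1+O((s/d(z))^c)\big).
\end{equation}
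Here $\hat c>0$ is absolute and $\crad_D\in[d,4d]$ is the conformal radius. By \cite[Theorem~1.1]{LR15} and the discussion following it, a.s.\ every nontrivial subarc of $\gamma$ inside the open set $D$ has positive Minkowski content. Under a conformal map $f$ this content transforms with density $|f'|^{7/4}$. Finally, $\gamma$ visits $a$ and $b$ only at its two ends, and no nontrivial subarc lies in the boundary \cite{RS05}.

\subsection{Arm events}
We freely use the RSW and FKG inequalities and the separation of arms; see \cite{Nol08}. For $\eta\le r\le R$, let $\alpha_k(r,R)$ be the probability that $k$ disjoint monochromatic paths of alternating colors cross an annulus with radii $r$ and $R$. Then
\begin{equation}\label{eq:arms}
\alpha_1(r,R)\le C(r/R)^c,\qquad \alpha_2(r,R)\asymp(r/R)^{1/4},\qquad\alpha_4(r,R)\asymp(r/R)^{5/4}.
\end{equation}
The last two exponents are from \cite{SW01}, and the bounds up to constants follow from \cite[Theorem~1.2]{DGLZ22} and quasi-multiplicativity. If the interface crosses an annulus contained in the polygon, then the two-arm event occurs. If it crosses four times, then the four-arm event occurs.

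\subsection{Polygons and faces induced by the exploration}
Stop $\gamma_\eta$ at a mid-edge and delete the triangles it has traversed. The component adjacent to $b$ is again an $\eta$-polygon, because both it and its complement are edge-connected unions of triangles. We mark it at the tip and at $b$ and call it the \notion{remaining polygon}. At a stopping time, the rest of $\gamma_\eta$ is conditionally the interface of the remaining polygon.

If $\gamma_\eta$ enters a square $\mathcal B$ in the polygon, we can explore it from both ends until it reaches $\mathcal B$. The unexplored marked polygon around $\mathcal B$ is the \notion{face} at $\mathcal B$. Given the face, the middle part of $\gamma_\eta$ is its interface. The following is the two-arm case of the coupling property in \cite[Propositions~3.1 and~3.6, Section~5.3]{GPS13}, in the form used in the proof of \cite[Lemma~3.6]{HLS22}.

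\begin{proposition}[\cite{GPS13}]\label{prop:GPS}
Let $z$ be a mid-edge, $10\eta\le s\le r/100$, and $\mathcal B=z+[-2s,2s]^2$. Take two marked $\eta$-polygons containing $B(z,r)$, and condition both interfaces to enter $\mathcal B$. Then they can be coupled so that the faces at $\mathcal B$ agree, up to exchanging the colors, with probability at least $1-C(s/r)^c$.
\end{proposition}
We need only the following consequence.
\begin{lemma}\label{lem:ratio}
There is a function $h(m)\asymp m^{-1/4}$ such that, for $z,s,r$ as above and every marked $\eta$-polygon $D\supset B(z,r)$,
\[
\big|\P[z\in\gamma_\eta]-h(s/\eta)\,\P[\dist(z,\gamma_\eta)\le s]\big|\le C(s/r)^c(\eta/r)^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $p_D$ and $p'_D$ be the conditional probabilities of the two events given that $\gamma_\eta$ enters $\mathcal B$. Given any face, the first event has probability at most $C(\eta/s)^{1/4}$. By Proposition~\ref{prop:GPS}, changing $D$ thus changes $p_D$ by at most $C(s/r)^c(\eta/s)^{1/4}$, and $p'_D$ by at most $C(s/r)^c$. So they have limits $p,p'$ as $D$ exhausts the plane, and the same bounds hold for $|p_D-p|$ and $|p'_D-p'|$. Separation of arms in large squares gives $p\asymp(\eta/s)^{1/4}$ and $p'\asymp1$.

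The number $h=p/p'$ is the limit of $\P[z\in\gamma_\eta]/\P[\dist(z,\gamma_\eta)\le s]$, so by lattice symmetry it depends only on $s/\eta$. To conclude, multiply the resulting bound on $|p_D-hp'_D|$ by the probability of entering $\mathcal B$, which is at most $C(s/r)^{1/4}$.
\end{proof}

\section{Crossing estimates in arbitrary polygons}\label{sec:cross}
In this section and the next, $D$ is an arbitrary $\eta$-polygon. An \notion{inner path} is a monochromatic lattice path of inner vertices of $D$, viewed as a curve, or a subarc of such a curve. Along an inner path $d\ge\eta/2$, so each of its edges has hyperbolic length at most $4$. We start with a conformal form of RSW, proved by the extremal length argument of \cite[Proposition~2.6]{KS17}.

\begin{lemma}\label{lem:RSW}
There is $K>1$ with the following property. Let $\psi:D\to\D$ be conformal, and let $A_j=\{w\in\D:r_j\le|w-x_j|\le Kr_j\}$, $1\le j\le k$, be disjoint, where $|x_j|=1$ and $Kr_j\le1$. The probability that every $A_j$ is crossed by the image of an inner path is at most $2^{-k}$. In particular, for $|x|=1$ and $r<R\le1$, the set $\{r\le|w-x|\le R\}$ is so crossed with probability at most $C(r/R)^c$.
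\end{lemma}
\begin{proof}
Let $A\subset A_j$ be the set with radii $e^5r_j$ and $e^{-5}Kr_j$. The function $\log|w-x_j|$ is $1$-Lipschitz for the hyperbolic metric, so whether $A$ is crossed depends only on the vertices in $\psi^{-1}(A_j)$. By independence, it suffices to bound the probability of this event by $1/2$.

Let $\Gamma$ be the family of curves in $\psi^{-1}(A)$ joining its two sides on $\partial D$. Its extremal length is at most $\pi/\log(e^{-10}K)$. Let $l>0$ be the infimum of the lengths in $\Gamma$, and let $z_1$ be an endpoint of a curve of $\Gamma$ of length at most $2l$. Every crossing of $\psi^{-1}(A)$ meets $\ol B(z_1,2l)$, which for an inner path forces $l\ge\eta/4$. If some crossing lies in $B(z_1,Ll)$, then every curve of $\Gamma$ has length at least $l$ inside $B(z_1,(L+1)l)$, and the extremal length is at least $1/(\pi(L+1)^2)$. So given $L$, for large $K$ every crossing leaves $B(z_1,Ll)$. For large $L$ the one-arm bound in \eqref{eq:arms} concludes the proof.
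\end{proof}

\begin{lemma}\label{lem:S}
For $z\in D$, we have $\P[\dist(z,\gamma_\eta)\le d(z)/2]\le C\big(S_D(z)+(\eta/d(z))^{1/2}\big)^c$.
\end{lemma}
\begin{proof}
Center $\psi$ at $z$. The image of one of the two boundary arcs has length $O(S_D(z))$, and $|\psi|\le1/2$ on $B(z,d(z)/2)$. Every step of $\gamma_\eta$ is joined to this arc by a monochromatic path whose vertices are inner except for the last. Now apply \eqref{eq:Beur} to the last edge, and use Lemma~\ref{lem:RSW}.
\end{proof}

Cardy's value for a connection between the arcs $(y,0)$ and $(x,\infty)$ of $\bH$, where $y<0<x$, is $\mathsf C(-y/(x-y))$. Here $\mathsf C(v)$ is proportional to $\int_0^v(t(1-t))^{-2/3}dt$ and $\mathsf C(1)=1$. Power rates in Cardy's formula were first proved in \cite{MNW14,BCL15}. We need a version whose constants do not depend on the boundary, and derive it from the observable of Khristoforov and Smirnov \cite{KhS21}.

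\begin{proposition}\label{prop:Cardy}
Center $\psi$ at $z_0$ and let $N=d(z_0)/\eta$. Mark four boundary mid-edges, three of which have images at mutual distance at least $c_0$, and color the four arcs alternately. The probability that the two white arcs are connected differs from Cardy's value by at most $C(c_0)N^{-c}$.
\end{proposition}
\begin{proof}
Let $u_1,u_2,u_3$ be the three separated points in counterclockwise order, and let $\partial_j$ be the boundary arc opposite to $u_j$. For another mid-edge $z$, choose uniformly a set of dual half-edges in $D$ whose points of odd degree are exactly $u_1,u_2,u_3,z$. It consists of disjoint loops and two paths. Call the path that does not end at $z$ the \emph{second strand}. Let $H_j(z)$ be the probability that $z$ is joined to $u_j$, and put $F=\sum_j\tau^jH_j$ with $\tau=e^{2\pi i/3}$. For $z\in\partial_j$ the configuration is the set of interfaces of percolation with four alternating arcs. In that case $H_j(z)=0$, and the other two values are the two crossing probabilities.

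If $z_1,z_2,z_3$ are the mid-edges of a triangle in counterclockwise order, none of them a $u_j$, then by \cite{KhS21}
\begin{equation}\label{eq:hol}
\textstyle\sum_k\tau^kF(z_k)=0 .
\end{equation}
Indeed, group the configurations in triples that agree outside the triangle. Within a triple, either all $z_k$ are joined to the same $u_j$, or $z_k$ is joined to $u_{k+j}$ for a fixed $j$. Both cases contribute zero.

\emph{Continuity.} Taking the symmetric difference with a dual path $P$ from $z$ to $z'$ is a bijection between the configurations for $z$ and for $z'$. Hence $|H_j(z)-H_j(z')|$ is at most the probability that the second strand for $z$ meets $P$.

Suppose first that $z,z'$ belong to one triangle. Condition on the path from $z$, which ends at $u_j$, say. The second strand is then the interface of a polygon one of whose arcs is $\partial_j$. If it meets $P$, then a monochromatic path of unexplored vertices runs from the triangle to $\partial_j$. Thus
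\begin{equation}\label{eq:int}
|F(z)-F(z')|\le C(\eta/d(z))^c .
\end{equation}
Suppose next that $z$ is on the boundary, say $z\in\partial_1$, and that $\diam\psi(P)\le\delta$. By symmetry, consider the configurations in which $z$ is joined to $u_2$. A monochromatic crossing from $\partial_1$ to $\partial_3$ then separates the two strands. If the second strand meets $P$, then $P$ meets this crossing. Moreover, the outer side of the second strand gives a monochromatic path from a neighbor of $P$ to $\partial_2$. One of $\psi(\partial_2),\psi(\partial_3)$ is at distance at least $c(c_0)$ from $\psi(z)$. So by \eqref{eq:Beur} and Lemma~\ref{lem:RSW}, $|F(z)-F(z')|\le C(\delta+N^{-1/2})^c$.

Extend $F$ to each triangle by its value at one of the mid-edges. For $w\in\psi(\partial_j)$, let $G(w)$ be the value of $F$ at the unmarked mid-edge of $\partial_j$ whose image is nearest to $w$ (here only the $u_j$ count as marked). Images of triangles have diameter $O(N^{-1/2})$. Hence for $w,w'\in\partial\D$ and $t\in(0,1)$,
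\begin{equation}\label{eq:Hol}
|G(w)-G(w')|\le C(|w-w'|+N^{-1/2})^c,\qquad |F(\psi^{-1}(tw))-G(w)|\le C(1-t+N^{-1/2})^c .
\end{equation}

\emph{Contour integrals.} Let $\Phi$ map $\D$ conformally onto the triangle with vertices $\tau^j$, sending $w_j=\psi(u_j)$ to $\tau^j$. Then $1/\Phi'=A\prod_j(1-w/w_j)^{2/3}$ with $|A|\asymp1$. Let $\varphi=w^k/\Phi'$ with $k\ge0$. Let $\chi$ be a smooth radial cutoff, equal to $1$ on $\{|w|\le1-2\delta\}$ and to $0$ on $\{|w|\ge1-\delta\}$, where $\delta$ is a small negative power of $N$. Put $\Theta=\psi'\cdot(\chi\varphi)\circ\psi$. The distortion and Cauchy estimates give $|\nabla\Theta|\le C\delta^{-1}|\psi'|^2$. By \eqref{eq:Koebe}, $d\ge c\delta^2N\eta$ on the support of $\Theta$.

By \eqref{eq:hol}, near this support there is a continuous function $I$, affine on each triangle, whose increment along an edge is the edge vector times the value of $F$ at the mid-edge. By \eqref{eq:int}, both $\partial I-F$ and $\bar\partial I$ are $O((\delta^2N)^{-c})$. Since $\int\partial I\,\bar\partial\Theta=\int\bar\partial I\,\partial\Theta$, we get
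\[
\Big|\int_\D(F\circ\psi^{-1})\,\varphi\,\bar\partial\chi\Big|=\Big|\int_DF\,\bar\partial\Theta\Big|\le C\delta^{-1}(\delta^2N)^{-c}.
\]
Up to a constant factor, the integral on the left is an average of the contour integrals of $(F\circ\psi^{-1})\varphi$ over circles with radii in $[1-2\delta,1-\delta]$. So \eqref{eq:Hol} gives
\begin{equation}\label{eq:Four}
\Big|\oint_{\partial\D}G(w)\,\frac{w^k}{\Phi'(w)}\,dw\Big|\le C(k+1)N^{-c}.
\end{equation}

\emph{Identification.} Both $G(w)$ and $\Phi(w)$ lie on the side of the triangle with direction $iw\Phi'(w)$. Hence $q=(G-\Phi)/(iw\Phi')$ is real on $\partial\D$. By \eqref{eq:Four} and Cauchy's theorem, its Fourier coefficients satisfy $|\hat q(k)|\le C|k|N^{-c}$ for $k\le-2$, and then also for $k\ge2$ because $q$ is real. By \eqref{eq:Hol}, the Fej\'er mean of $q$ of order $n\le N^{1/2}$ is within $Cn^{-c}$ of $q$. Taking $n$ to be a small power of $N$, we see that $q$ is within $CN^{-c}$ of a trigonometric polynomial of degree one. As $q$ vanishes at the three separated points $w_j$, it follows that $|q|\le CN^{-c}$. Thus $|G-\Phi|\le CN^{-c}|\Phi'|$. Using \eqref{eq:Hol} and the H\"older continuity of $\Phi$ near the $w_j$, we obtain $|G-\Phi|\le CN^{-c}$ with a smaller $c$. This is the assertion, in Carleson's form of Cardy's formula.
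\end{proof}

Let $B_z$ be the closed hyperbolic ball of radius $1/10$ about $z$, so that $B_z\subset B(z,d(z)/4)$. Let $p(z,z')$ be the probability that an inner path joins $B_z$ to $B_{z'}$.
\begin{lemma}\label{lem:balls}
With $N=\min\{d(z),d(z')\}/\eta$, we have
\[
p(z,z')\le Ce^{-c\hyp(z,z')}\qquad\text{and}\qquad p(z,z')\le Ce^{-\hyp(z,z')/3}+CN^{-c}.
\]
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{lem:RSW} with $\psi$ centered at $z$. For the second we may consider white paths only, and assume that $N$ and $\hyp(z,z')$ are large. Let $f:\bH\to D$ be conformal with $f(i)=z$ and $f(iy)=z'$, where $y=e^{-\hyp(z,z')}$. For a small constant $\eps$, let $J=f(\{|x|\ge\eps\})$ and $J'=f(\{|x|\le y/\eps\})$, with endpoints rounded to mid-edges.

By RSW, with probability at least an absolute $c_1>0$, whole-plane percolation has a white circuit about $z$ between radii $d(z)/4$ and $d(z)/2$, and another about the nearest boundary point between radii $0.9d(z)$ and $1.1d(z)$. The second circuit meets both the first circuit and $\partial D$. By Lemma~\ref{lem:RSW}, if $\eps$ is small, an inner path joins $B(z,d(z)/2)$ to a neighbor of $\partial D\setminus J$ with probability at most $c_1/2$. So with probability at least $c_1/2$, a white circuit of the first kind is joined by a white inner path to a neighbor of $J$. The same holds for $z'$ and $J'$. By FKG, $p(z,z')$ is at most a constant times the probability of a white crossing from $J$ to $J'$. Proposition~\ref{prop:Cardy}, centered at $z$, bounds the latter by $Cy^{1/3}+CN^{-c}$.
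\end{proof}

\section{The interface near the boundary}\label{sec:boundary}
The goal of this section is Proposition~\ref{prop:layer}, which bounds the length of the interface in a boundary layer. Fix a maximal $1/10$-separated set $\cN\subset D$ for the hyperbolic metric. The balls $B_z$, $z\in\cN$, cover $D$. A disk of radius $n\ge m$ contains at most $C(n/m)^2$ points of $\cN$ with $d\ge m$. A hyperbolic ball of radius $t$ contains at most $Ce^t$ points of $\cN$. Hence for any $z$ and any $k$ distinct points $z_j\in\cN$,
\begin{equation}\label{eq:count}
\textstyle\sum_je^{-\hyp(z,z_j)/3}\le C\sum_{j\le k}j^{-1/3}\le Ck^{2/3}.
\end{equation}
We first show that inner paths cannot follow the boundary for long.

\begin{lemma}\label{lem:hug}
Let $m\le n$. The probability that a given disk of radius $20n$ contains an inner path of diameter at least $n$ along which $d\le m$ is at most $C\exp(-c(n/m)^{1/4})$.
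\end{lemma}
\begin{proof}
We may assume that $k=(n/m)^{1/4}$ is large. We first claim that if $|z-z'|\ge n/4$ and $d(z),d(z')\le2m$, then an inner path in $\{d\le m\}$ joins $B_z$ to $B_{z'}$ with probability at most $Ce^{-ck}$.

If $\hyp(z,z')\ge k$, this follows from Lemma~\ref{lem:balls}. Otherwise the geodesic from $z$ to $z'$ contains a point $z_0$ with $d(z_0)\ge n/(8k)$. Center $\psi$ at $z_0$ so that the geodesic is mapped into $\R$. By \eqref{eq:Koebe}, $1-|\psi|\le Ck^{-3/2}\le1/k$ on $\{d\le2m\}$. So the image of the path goes from near $-1$ to near $1$ inside $\{|w|\ge1-1/k\}$, along the upper or the lower half circle. In either case it crosses $ck$ fixed disjoint half-annuli with radii $1/k$ and $K/k$, and Lemma~\ref{lem:RSW} proves the claim.

Now take a path as in the statement, and put $n_j=4^{-j}n$ and $m_j=8^{-j}m$. Let $j\ge0$ be maximal such that some subpath of diameter at least $n_j$ lies in $\{d\le m_j\}$. It exists because $d\ge\eta/2$ on the path. This subpath contains two subpaths of diameter at least $n_{j+1}$ at distance at least $n_j/2$ from each other. By maximality, each contains a point with $d>m_{j+1}$. Therefore an inner path in $\{d\le m_j\}$ joins $B_z$ to $B_{z'}$ for some $z,z'\in\cN$ with $|z-z'|\ge n_j/4$ and $d(z),d(z')\in[m_j/16,2m_j]$. There are at most $C(n/m_j)^4$ such pairs. By the claim, the probability is at most
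\[
C\sum_{j\ge0}(8^jn/m)^4\exp\big(-c(2^jn/m)^{1/4}\big)\le C\exp\big(-c(n/m)^{1/4}\big).\qedhere
\]
\end{proof}

Call an $m$-box $q$ \notion{marginal} if $\dist(q,\partial D)\le100m$. Write $x_q$ for its center, and let $E_q(n)$ be the event that an inner path crosses $\{10m\le|z-x_q|\le n\}$. For $n\le10m$ this is the sure event. What matters in the next lemma is that the exponent is smaller than $7/4$.

\begin{lemma}\label{lem:boxes}
Let $\eta\le m\le n$ be dyadic. The sum of $\P[E_q(n/8)]$ over the marginal $m$-boxes $q$ in a given $n$-box is at most $C(n/m)^{3/2}$.
\end{lemma}
\begin{proof}
We claim that for a large dyadic constant $L$, all $m\ge C(L)\eta$, and every $Lm$-box $Q$,
\begin{equation}\label{eq:step}
\sum_{q\subset Q\text{ marginal}}\P[E_q(Lm)]\le L^{3/2}.
\end{equation}
Let $\lambda=L^{1/100}$. Apply Lemma~\ref{lem:hug} to the crossing in $E_q(Lm)$, and also to its initial piece of diameter $m$. Outside an event of probability $C\exp(-c\lambda^{1/4})$, the crossing meets $B_z$ and $B_{z'}$ for some $z,z'\in\cN$ with
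\[
d(z)\ge Lm/(2\lambda),\quad |z-x_Q|\le CLm,\qquad d(z')\ge m/(2\lambda),\quad|z'-x_q|\le Cm .
\]
Here we used that $q$ is marginal to bound the sizes of the two balls. There are at most $C\lambda^2$ choices of $z$. As $q$ varies there are at most $C\lambda^2L^2$ choices of $z'$, and each serves boundedly many $q$. By Lemma~\ref{lem:balls} and \eqref{eq:count}, the sum in \eqref{eq:step} is at most
\[
C\lambda^2(\lambda^2L^2)^{2/3}+CL^2\exp(-c\lambda^{1/4})+C\lambda^4L^2(\lambda\eta/m)^c .
\]
The first term is $CL^{41/30}$. Choosing first $L$ and then $C(L)$ large gives \eqref{eq:step}.

Suppose $m\ge C(L)\eta$ and $n\ge16m$, and let $j$ be maximal with $16L^jm\le n$. Let $q_i$ be the $L^im$-box containing a marginal box $q$; it is marginal too. The event $E_q(n/8)$ implies the events $E_{q_i}(L^{i+1}m)$ for $0\le i<j$. These depend on disjoint sets of vertices. Applying \eqref{eq:step} $j$ times bounds the sum by $CL^{3j/2}$. The case $n<16m$ is trivial. The case $m<C(L)\eta$ follows by passing to boxes that are larger by a bounded factor.
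\end{proof}

Now let $D$ be marked. For $z\in\ol D$, let $\omega(z)$ be the infimum of the diameters of curves in $\ol D$ that pass through $z$ and meet both boundary arcs. For $V\subset\C$, let $N_V(n)$ be the number of $n$-boxes meeting $\{z\in V\cap\ol D:\omega(z)\le n\}$, and set
\[
\cE_V(\delta)=\sum_{n\le2\text{ dyadic}}N_V(n)\,n^{7/4}\min\{1,\delta/n\}^{1/4}.
\]
\begin{proposition}\label{prop:layer}
For $\eta\le s\le\delta\le1$, the expected number of $s$-boxes meeting $\gamma_\eta\cap V\cap\{d\le\delta\}$ is at most $Cs^{-7/4}\cE_V(\delta)$.
\end{proposition}
\begin{proof}
We may assume that $s$ is dyadic. For dyadic $m\ge s$, call a marginal $m$-box $q$ \emph{reached} if, for some dyadic $n\in[m,2]$, it lies in one of the $N_V(n)$ boxes above and $E_q(n/8)$ occurs. By Lemma~\ref{lem:boxes}, the expected number of reached $m$-boxes is at most $C\sum_{n\ge m}N_V(n)(n/m)^{3/2}$.

A marginal $m$-box containing a point $z\in\gamma_\eta\cap V$ is reached. To see this, let $n$ be the least dyadic number with $n\ge\max\{m,\omega(z)\}$. We may assume $n>80m$. Follow the black and the white side of the interface from $z$ until they first meet the boundary. Together they give a curve through $z$ joining the two arcs, whose diameter exceeds $n/2$. So one of them realizes $E_q(n/8)$.

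It follows that the points of $\gamma_\eta\cap V$ with $d\le100s$ lie in reached $s$-boxes. Any other point of $\gamma_\eta\cap V\cap\{d\le\delta\}$ has $50m<d\le100m$ for some dyadic $m\in(s,\delta]$. Its $m$-box $q$ is reached, and its $s$-box has two arms to distance $m$. The latter event is determined inside $B(x_q,3m)$, so it is independent of the former. By \eqref{eq:arms}, the expectation in question is at most
\[
C\sum_{s\le m\le\delta}(m/s)^{7/4}\sum_{n\ge m}N_V(n)(n/m)^{3/2}\le Cs^{-7/4}\cE_V(\delta).\qedhere
\]
\end{proof}

We bound $\cE_V$ in two ways. First,
\begin{equation}\label{eq:E1}
\cE_V(\delta)\le C(\omega_0)\,\delta^{1/4}\qquad\text{if }\omega\ge\omega_0>0\text{ on }V\cap\ol D.
\end{equation}
Second, a curve $\ell$ in $\ol D$ from $a$ to $b$ meets every curve in $\ol D$ that joins the two arcs. Hence $\{\omega\le n\}\subset\ell^n$, and
\begin{equation}\label{eq:E2}
\cE_\C(\delta)\le C\sum_{n\le2\text{ dyadic}}\cM_n(\ell)\min\{1,\delta/n\}^{1/4}.
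\end{equation}
If $\ell$ has bounded length, then $\cM_n(\ell)\le Cn^{3/4}$ and the right side is $O(\delta^{1/4})$.

\section{The rate of convergence modulo parametrization}\label{sec:curve}
In this section we couple the entire curves $\gamma_\eta$ and $\gamma$ at Euclidean distance $\eta^u$. The Euclidean estimate in \cite{BR24} is for stopped curves in H\"older domains, so we cannot quote it. We begin with the driving function, following the scheme of \cite{LSW04}, which was made quantitative in \cite{BJK13,BR24}.

\begin{lemma}\label{lem:drive}
Let $(D,a,b)$ be a marked $\eta$-polygon, let $f$ map $(\bH,0,\infty)$ conformally onto it, and let $N=d(f(i))/\eta$. The driving function $W$ of $f^{-1}(\gamma_\eta)$ can be coupled with a standard Brownian motion $B$ so that $\P[\sup_{t\le N^c}|W_t-\sqrt6B_t|>N^{-c}]\le CN^{-c}$.
\end{lemma}
\begin{proof}
We use capacity time, so that the Loewner maps satisfy $\partial_tg_t=2/(g_t-W_t)$. Let $\sigma$ be the first time that $t$ or $|W_t|$ reaches a small constant $c_0$. The hull at time $t$ has diameter comparable to $\sqrt t+\max_{[0,t]}|W|$ \cite[Lemma~2.1]{LSW04}. So until $\sigma$ it stays in a small half-disk. By \eqref{eq:Beur} in the slit domain, one step changes $t$ and $W_t$ by $O(N^{-1/2})$.

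Take $(x,y)$ within $O(N^{-1/2})$ of either $(\frac12,-\frac12)$ or $(\frac23,-\frac13)$, such that $f(x)$ and $f(y)$ are mid-edges. Consider the event of a white crossing between $f((y,0))$ and $f((x,\infty))$. At a mid-edge time $t$, its conditional probability is the corresponding crossing probability in the remaining polygon. Each point on one of the four arcs of that polygon is joined to the corresponding arc of $D\setminus\gamma_\eta[0,t]$ by a curve of length at most $\eta$. By \eqref{eq:Beur}, the harmonic measure of each arc from $f(i)$ in the polygon is thus at most that in the slit domain plus $O(N^{-1/4})$. Both sets of harmonic measures sum to one, so they agree up to $O(N^{-1/4})$. By Proposition~\ref{prop:Cardy}, the conditional probability equals
\[
\mathsf C(v_t)+O(N^{-c}),\qquad\text{where}\quad v_t=\frac{W_t-g_t(y)}{l_t},\quad l_t=g_t(x)-g_t(y).
\]

Let $\eps$ be a small negative power of $N$, so that this error and the step sizes are $O(\eps^3)$. Put $t_0=0$. Let $t_{k+1}$ be the first mid-edge time by which $t-t_k\ge\eps^2$ or $|W_t-W_{t_k}|\ge\eps$ has occurred, and stop once $t_k\ge\sigma$. Write $\Delta$ for increments from $t_k$ to $t_{k+1}$, and let $\beta(v)=1/v-1/(1-v)$. Since $\mathsf C''=-\frac23\beta\mathsf C'$, Taylor's formula and the Loewner equation give
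\[
\Delta\mathsf C(v)=\frac{\mathsf C'(v_{t_k})}{l_{t_k}}\Big[\Delta W-\frac{\beta(v_{t_k})}{3l_{t_k}}\big((\Delta W)^2-6\Delta t\big)\Big]+O(\eps^3).
\]
The conditional mean of the left side is $O(\eps^3)$. For the two choices of $(x,y)$, the coefficient $\beta/(3l)$ is close to $0$ and to $1/2$, respectively. Hence $\Delta W$ and $(\Delta W)^2-6\Delta t$ both have conditional mean $O(\eps^3)$. As $\Delta t+(\Delta W)^2\ge\eps^2/2$, the conditional mean of $\Delta t$ is at least $c\eps^2$. The expected number of increments is therefore $O(\eps^{-2})$.

By Skorokhod embedding, the sum of the first $k$ centered increments of $W$ can be realized as $\sqrt6B(s_k)$. Here $\Delta s-\Delta t$ has conditional mean $O(\eps^3)$ and conditional second moment $O(\eps^4)$. Summing the means and using Doob's inequality,
\[
\E\max_k|W_{t_k}-\sqrt6B(s_k)|+\E\max_k|s_k-t_k|\le C\eps .
\]
By the modulus of continuity of $B$, we get $\sup_{t\le\sigma}|W_t-\sqrt6B_t|\le\eps^{1/5}$ outside an event of probability $C\eps^{1/2}$. Consequently $\sigma\ge1/\Lambda$ outside a further event of probability $C/\Lambda$, for any $\Lambda\ge1$.

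Finally, apply this to $f(\Lambda\,\cdot)$ with $\Lambda$ a sufficiently small power of $N$. By \eqref{eq:Koebe}, $d(f(i\Lambda))\ge N^{1/2}\eta$. The new driving function is $W_{\Lambda^2t}/\Lambda$, so we obtain the error $\Lambda\eps^{1/5}$ on the time interval $[0,\Lambda]$.
\end{proof}

For the rest of this section we are in the setting of Theorem~\ref{thm:rate}. Call a point of a subarc $\gamma_\eta[t,t']$ \notion{$r$-fresh} if its distance from $\gamma_\eta[0,t]\cup\partial\Omega_\eta$ is at least $r$, and likewise for $\gamma$.

\begin{lemma}\label{lem:fresh}
\begin{enumerate}
\item\label{item:leave} Let $\eta\le m\le\delta$. With probability at least $1-C\delta^{-2}\exp(-c(\delta/m)^{1/4})$, every subarc of $\gamma_\eta$ of diameter at least $\delta$ contains a point with $d\ge m$.
\item Let $r=\delta^{22}\ge\eta$. With probability at least $1-C\delta$, every subarc of $\gamma_\eta$ of diameter greater than $\delta$ has an $r$-fresh point. The same holds for $\gamma$.
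\end{enumerate}
\end{lemma}
\begin{proof}
For the first assertion we may assume that $\delta/\eta$ is large. A curve of diameter $\eps$ joining the two arcs of $\Omega_\eta$ meets $\ell_\eta$ at a point with $d\le\eps$. By Definition~\ref{def:cone}, it lies within $C(\eps+\eta)$ of $\{a,b\}$. A subarc of diameter $\delta$ therefore contains one of diameter $c\delta$ whose triangles avoid one of the two arcs. The vertices of the corresponding color along it form an inner path. Now use Lemma~\ref{lem:hug} and a union bound over $C\delta^{-2}$ disks.

For the second assertion let $m=\delta^2$ be small. By the first assertion, outside an event of probability $C\delta$, every subarc $\gamma_\eta[t,t']$ of diameter greater than $\delta$ contains a point $x$ with $d(x)\ge m$ and $|x-\gamma_\eta(t)|\ge\delta/4$. The subarc meets at least $cm/r$ of the $r$-boxes in $B(x,m/4)$. If it has no $r$-fresh point, then $\gamma_\eta[0,t]$ comes within $r$ of each of these boxes. Each is then the center of an annulus in $\Omega_\eta$, with radii $3r$ and $m/2$, that is crossed four times. The expected total number of such boxes is at most $Cr^{-2}(r/m)^{5/4}$. By Markov's inequality, the probability is at most $Cr^{1/4}m^{-9/4}=C\delta$. The property is preserved under uniform limits of curves and boundaries, so the bound passes to $\gamma$.
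\end{proof}

\begin{proposition}\label{prop:curve}
For some $u>0$ and all small $\eta$, there is a coupling with $\P[d_\cU(\gamma_\eta,\gamma)>5\eta^u]\le C\eta^u$.
\end{proposition}
\begin{proof}
Let $\delta=\eta^u$ and $r=\delta^{22}$. Let $\xi$ be a large power of $\delta$, such that \eqref{eq:Green} and Lemma~\ref{lem:S} give probabilities $O(\delta^{45})$ when $S\le2\xi$ and $d\ge\eta^{1/2}/2$. All exponents of $\delta$ below are independent of $u$. We choose $u$ last, so small that any fixed positive power of $\eta$ is negligible against these powers of $\delta$.

\emph{Step 1: the conformal maps.} Center $\psi:\Omega\to\D$ and $\psi_\eta:\Omega_\eta\to\D$ at the midpoint $z_0$ of $\ell$, with positive derivatives there. Let $U$ be the component of $\Omega\cap\Omega_\eta$ containing $z_0$. By Definition~\ref{def:cone}(i), the functions $d_U,d_\Omega,d_{\Omega_\eta}$ differ by at most $M\eta$ on $U$. By \eqref{eq:Koebe} and the maximum principle, $\log|\psi/\psi_\eta|=O(\eta^{1/2})$ on $U$. The gradient estimate for harmonic functions then gives
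\begin{equation}\label{eq:maps}
|\psi(z)-\psi_\eta(z)|\le C\eta^{1/2}\Big(1+\int_P\frac{|d\zeta|}{d_U(\zeta)}\Big)
\end{equation}
for every path $P$ in $U$ from $z_0$ to $z$. Use this along $\ell$ until length $C\eta$ remains, and use \eqref{eq:Beur} for the remaining pieces of $\ell$ and $\ell_\eta$. We find $|\psi(a)-\psi_\eta(a_\eta)|+|\psi(b)-\psi_\eta(b_\eta)|\le C\eta^{1/3}$.

Let $\phi,\phi_\eta$ map the two marked domains to $(\bH,0,\infty)$, with $|\phi(z_0)|=|\phi_\eta(z_0)|=1$. Parametrize both curves by the capacity of their images, and couple the driving functions by Lemma~\ref{lem:drive}. We work on the event that they are within $\eta^c$ of each other on $[0,\eta^{-c}]$.

\emph{Step 2: central points.} Call $z$ \emph{central} if $d_D(z)\ge r/2$ and $S_D(z)>\xi$ for $D=\Omega$ or for $D=\Omega_\eta$. We claim that $\hyp(z_0,z)\le C\log(1/\delta)$ in that domain. We write the argument for $\Omega$; for $\Omega_\eta$ use $\ell_\eta$ instead of $\ell$.

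Since $S_\Omega(z)>\xi$, it suffices to bound $|\log\lambda|$, where $\lambda=|\phi(z)|$. By symmetry assume $\lambda<1/2$. Let $p$ be the first point of $\ell$ with $|\phi(p)|=2\lambda$. Under a map to $\D$ centered at $z$, the images of $a$ and $p$ are at distance at least $S_\Omega(z)$. By \eqref{eq:Beur}, the part of $\ell$ before $p$ has length at least $c\xi^2r$. Integrating $2/d$ along $\ell$ from $p$ to $z_0$ gives $|\log2\lambda|\le\hyp(z_0,p)\le C\log(1/\delta)$, as claimed.

By \eqref{eq:Koebe}, the geodesic from $z_0$ to a central point $z$ lies in $\{d\ge\delta^C\}$, hence in $U$. So \eqref{eq:maps} yields
\[
\operatorname{Im}\phi(z)\ge\delta^C,\qquad|\phi(z)|\le\delta^{-C},\qquad|\phi(z)-\phi_\eta(z)|\le\eta^{1/4}.
\]

\emph{Step 3: distances to the two curves.} Fix a central point $z$. Let $d_t=\dist(z,\gamma[0,t]\cup\partial\Omega)$ and $Z_t=g_t(\phi(z))-\sqrt6B_t$, and put $Y_t=\operatorname{Im}Z_t$ and $S_t=Y_t/|Z_t|$. A superscript $\eta$ denotes the same quantities for $\gamma_\eta$. We claim that for an absolute $C_0>1$, outside an event of probability $C\delta^{45}$,
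\begin{equation}\label{eq:dist}
d_t/C_0\le d^\eta_t\le C_0d_t\qquad\text{for all }t\ge0 .
\end{equation}
Until $z$ is swallowed, its conformal radius $\Upsilon_t\in[d_t,4d_t]$ and $Y_t$ satisfy
\begin{equation}\label{eq:ODE}
\partial_t\log Y_t=-2|Z_t|^{-2},\qquad\partial_t\log\Upsilon_t=-4Y_t^2|Z_t|^{-4}=2S_t^2\,\partial_t\log Y_t .
\end{equation}
Let $\theta=\arg Z_t$. By It\^o's formula, the drift of $Y^{-1/24}S^{1/6}=Y^{1/8}|Z|^{-1/6}$ is a positive multiple of
\[
-\tfrac14+\tfrac16\cos2\theta+\tfrac1{12}\cos^2\theta\le0 .
\]
Let $\sigma$ be the first time that $S_t\le\xi/2$. By the maximal inequality for this supermartingale, there is a power $y$ of $\delta$ such that $Y\ge y$ up to time $\sigma$, outside an event of probability $\delta^{45}$. In that case $\sigma\le Y_0^2/\xi^2\le\delta^{-C}$, because $\partial_tY^2=-4S^2$. Also $d_\sigma\ge\delta^C$ by \eqref{eq:ODE}.

Let $H_t$ be the difference between the Loewner flows of $\phi(z)$ and $\phi_\eta(z)$. Then $|\partial_tH|\le(|Z|^{-2}+|Z^\eta|^{-2})(|H|+\eta^c)$. By \eqref{eq:ODE} and Gr\"onwall's inequality,
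\[
|H_t|+\eta^c\le(\eta^{1/4}+\eta^c)\big(Y_0Y^\eta_0/(Y_tY^\eta_t)\big)^{1/2}.
\]
By continuity, it follows that $Y^\eta\ge y/2$ and $|Z-Z^\eta|\le\eta^{c'}$ on $[0,\sigma]$. Hence $S^\eta_\sigma\le\xi$. By \eqref{eq:ODE} again, $d^\eta_t\asymp d_t$ on $[0,\sigma]$ with absolute constants.

By the Markov property and \eqref{eq:Green}, $d_\infty\ge d_\sigma/2$ outside an event of probability $C\delta^{45}$. For $\gamma_\eta$, let $\sigma'$ be the first time that $S^\eta_t\le\xi$, and complete the current step. Suppose $d^\eta_{\sigma'}\ge\eta^{1/2}$. If the remaining polygon does not contain $z$, then $d^\eta_\infty\ge d^\eta_{\sigma'}-2\eta$. Otherwise, comparing harmonic measures as in Lemma~\ref{lem:drive}, we have $S(z)\le\xi+C\eta^{1/8}\le2\xi$ in that polygon. Lemma~\ref{lem:S} then gives $d^\eta_\infty\ge d^\eta_{\sigma'}/4$ with conditional probability $1-O(\delta^{45})$. On the events above $\sigma'\le\sigma$ and $d^\eta_{\sigma'}\ge\eta^{1/2}$, so \eqref{eq:dist} follows.

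\emph{Step 4: conclusion.} Take a square grid of spacing $r_1=r/(4C_0^2)$. It has $O(\delta^{-44})$ points in $\D$. Outside an event of probability $C\delta$, the following all hold:
\begin{itemize}
\item every central grid point satisfies \eqref{eq:dist};
\item neither curve comes within $r/4$ of a grid point that has $d\ge r/2$ and $S\le\xi$ in the domain of that curve;
\item every subarc of either curve of diameter greater than $\delta$ has an $r$-fresh point.
\end{itemize}
Given $t$, let $t'$ be the first time at which $\gamma[t,t']$ or $\gamma_\eta[t,t']$ has diameter $2\delta$. If there is no such time, then $\gamma(t)$ and $\gamma_\eta(t)$ are within $2\delta$ of $b$ and $b_\eta$, respectively. Otherwise, suppose that it is $\gamma_\eta[t,t']$; the other case is identical. The grid point nearest to a fresh point of this subarc has $d^\eta_t\ge r/2$ and $d^\eta_{t'}\le r_1$, so it is central. By \eqref{eq:dist}, $d_{t'}\le C_0r_1<r/(2C_0)\le d_t$. Hence $\gamma[t,t']$ also comes within $C_0r_1$ of this grid point. In all cases $|\gamma_\eta(t)-\gamma(t)|\le5\delta$.
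\end{proof}

\section{Comparison of length and Minkowski content}\label{sec:length}
We now compare $T(\beta)$ with $\cM_s(\beta)$, simultaneously for all subarcs $\beta$ of the interface. We first determine the constant $c_*$ from the function $h$ of Lemma~\ref{lem:ratio}.

\begin{lemma}\label{lem:h}
There is $h_*>0$ such that $m^{1/4}h(m)=h_*+O(m^{-c})$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:curve} to the inner approximation of $(\D,-1,1)$, with $u<1$. Let $z$ be a mid-edge nearest to $0$, and let $s\in[\eta^{u/2},2\eta^{u/2}]$. By \eqref{eq:Green}, $\P[\dist(z,\gamma_\eta)\le s]=\hat cs^{1/4}(1+O(\eta^c))$. With $m=s/\eta$, Lemma~\ref{lem:ratio} gives
\[
\hat c\,m^{1/4}h(m)=\eta^{-1/4}\P[z\in\gamma_\eta]+O(\eta^c).
\]
The first term on the right does not depend on $s$. Since $\eta$ is arbitrary, the oscillation of $m^{1/4}h(m)$ on $[m_0,2m_0]$ is $O(m_0^{-c})$. Now sum over dyadic $m_0$, and recall that $h(m)\asymp m^{-1/4}$.
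\end{proof}
There are $2\sqrt3\,\eta^{-2}$ mid-edges per unit area. We define $c_*=1/(2\sqrt3\,h_*)$.

\begin{proposition}\label{prop:length}
There are absolute constants $A,c,C$ such that for every marked $\eta$-polygon, every $V\subset\C$, and all small $s$ with $\eta\le s^A$,
\[
\E\sup_{\beta\subset V}|T(\beta)-\cM_s(\beta)|\le C\big(s^c+\cE_V(s^c)\big).
\]
The supremum is over the subarcs of $\gamma_\eta$ contained in $V$.
\end{proposition}
\begin{proof}
Write $h=h(s/\eta)$. For a mid-edge $z$, set
\[
\Delta_z(\beta)=\eta^{7/4}\big(\1_{z\in\beta}-h\1_{\dist(z,\beta)\le s}\big),\qquad U_z=\eta^{7/4}\big(\1_{z\in\gamma_\eta}+h\1_{\dist(z,\gamma_\eta)\le s}\big).
\]
Let $A$ be large. By \eqref{eq:area} we may assume that $\beta$ begins and ends at mid-edges. By \eqref{eq:area} and Lemma~\ref{lem:h},
\[
T(\beta)-\cM_s(\beta)=c_*\sum_z\Delta_z(\beta)+O(s),
\]
with a deterministic error. Let $r$ be a small positive power of $s$ such that $(s/r)^c\le r$ for the exponent $c$ of Lemma~\ref{lem:ratio}, and let $R=r^{1/2}$. For an $r$-box $Q$, let $\Delta_Q$ and $U_Q$ be the sums of $\Delta_z$ and $U_z$ over $z\in Q$.

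Apply Proposition~\ref{prop:layer} with $\delta=3R$, once to $\eta$-boxes and once to $s$-boxes. This shows that the boxes with $d(x_Q)<2R$ contribute at most $C\cE_V(R)$ to the expectation. From now on, sums are over the other boxes, of which there are $O(r^{-2})$.

We count time in steps, with filtration $(\cF_t)$. Let $\tau_Q$ be the first time that $\gamma_\eta$ is within $3r$ of $x_Q$, and let $\tau'_Q$ be the first later time that it is at distance at least $R$ from $x_Q$. If the curve never comes within $3r$, both equal the final time. Call $Q$ \emph{active} at the times in $[\tau_Q,\tau'_Q)$. Let $F_Q$ be the event that the curve returns to within $3r$ of $x_Q$ after $\tau'_Q$. Put $\Delta_Q^*=\Delta_Q(\gamma_\eta[0,\tau'_Q])$, which equals $\Delta_Q(\gamma_\eta)$ off $F_Q$.

We record three estimates. First, two-arm events in disjoint disks about $z,z'\in Q$ give $\E[U_zU_{z'}]\le C\eta^{7/2}\min\{1,\eta/|z-z'|\}^{1/2}$. Summing, we get $\E[U_Q^2]\le Cr^{7/2}$, so
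\begin{equation}\label{eq:second}
\textstyle\sum_Q\E[U_Q^2]\le Cr^{3/2}.
\end{equation}
Second, $F_Q$ forces four arms between radii $3r$ and $R$. This is independent of the two-arm events in $B(z,r)$, $z\in Q$. Hence
\begin{equation}\label{eq:return}
\textstyle\sum_Q\E[U_Q\1_{F_Q}]\le Cr^{-1/4}(r/R)^{5/4}=Cr^{3/8}.
\end{equation}
Third, at time $\tau_Q$ the remaining polygon either contains $B(x_Q,2r)$ or is disjoint from it. In the second case $\Delta_Q(\gamma_\eta)=0$, and in the first case Lemma~\ref{lem:ratio} applies to each $z\in Q$. Together with \eqref{eq:return}, this gives
\begin{equation}\label{eq:drift}
\textstyle\sum_Q\E\big|\E[\Delta^*_Q\mid\cF_{\tau_Q}]\big|\le Cr^{-1/4}(s/r)^c+Cr^{3/8}\le Cr^{3/8}.
\end{equation}

Consider the martingales
\[
M_Q(t)=\E[\Delta^*_Q\mid\cF_t]-\E[\Delta^*_Q\mid\cF_{t\wedge\tau_Q}].
\]
The increment $M_Q(t+1)-M_Q(t)$ vanishes unless $Q$ is active at time $t$. Boxes whose centers are more than $2R$ apart are never active together, so their martingales are orthogonal. By Doob's inequality, Cauchy--Schwarz, and \eqref{eq:second},
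\begin{equation}\label{eq:Doob}
\E\sup_t\Big(\sum_QM_Q(t)\Big)^2\le C(R/r)^2\sum_Q\E[U_Q^2]\le Cr^{1/2}.
\end{equation}

Now let $\beta=\gamma_\eta[t,t']$. If $Q$ is active at neither $t$ nor $t'$, then $\beta$ contains either all or none of the steps between $\tau_Q$ and $\tau'_Q$. In both cases
\[
\big|\Delta_Q(\beta)-M_Q(t')+M_Q(t)\big|\le2U_Q\1_{F_Q}+\big|\E[\Delta^*_Q\mid\cF_{\tau_Q}]\big|.
\]
At most $C(R/r)^2$ boxes are active at $t$ or $t'$. The sum of the left side over those boxes is at most
\[
C(R/r)\Big(\sum_Q\big(U_Q^2+\sup M_Q^2\big)\Big)^{1/2}.
\]
This bound does not depend on $\beta$, and its expectation is $O(r^{1/4})$. Combining it with \eqref{eq:return}--\eqref{eq:Doob} gives $\E\sup_\beta|\sum_Q\Delta_Q(\beta)|\le Cr^{1/4}$.
\end{proof}

\section{Convergence under the natural parametrization}\label{sec:conv}
In this section we prove the results stated in the introduction, starting with Theorem~\ref{thm:Jordan}.

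\begin{proof}[Proof of Theorem~\ref{thm:Jordan}]
Couple the curves and parametrize them by $[0,1]$ so that $\gamma_\eta\to\gamma$ uniformly a.s., with $\gamma$ not constant on any interval. Let $V=\{z:\dist(z,\{a,b\})>\eps\}$. The two arcs of $\partial\Omega$ meet only at $a$ and $b$, so $\omega$ is bounded below on $V\cap\ol{\Omega_\eta}$, uniformly in small $\eta$. By \eqref{eq:E1}, the bound in Proposition~\ref{prop:length} is $Cs^c$. Apply it at two scales $s'\le s$ and let $\eta\to0$. By \eqref{eq:area} and Fatou's lemma, the subarcs of $\gamma$ satisfy
\[
\E\sup_{\beta\subset V}|\cM_s(\beta)-\cM_{s'}(\beta)|\le Cs^c.
\]
These bounds are summable along $s_j=j^{-2/c}$. Since $s_{j+1}/s_j\to1$ and $\Area(\beta^s)$ is monotone in $s$, a.s.\ $\cM_s(\beta)$ converges as $s\to0$, uniformly over $\beta\subset V$. Moreover,
\begin{equation}\label{eq:SLE}
\E\sup_{\beta\subset V}|\cM_s(\beta)-\Mink(\beta)|\le Cs^c .
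\end{equation}
As $\eps$ is arbitrary, $\Mink(\gamma[t,t'])$ exists and is continuous for $0<t\le t'<1$. It is positive for $t<t'$, because $\gamma[t,t']$ has a nontrivial subarc in $\Omega$. By Proposition~\ref{prop:length}, \eqref{eq:area}, and \eqref{eq:SLE},
\begin{equation}\label{eq:clock}
T(\gamma_\eta[t,t'])\to\Mink(\gamma[t,t'])\quad\text{in probability, locally uniformly in }t,t'\in(0,1).
\end{equation}
The left side is additive over adjacent intervals, hence so is the right side.

Let $L_\eta(t)$ and $L(t)$ be the two sides of \eqref{eq:clock} for the interval between $1/2$ and $t$, taken with the sign of $t-1/2$. Then $\wh\gamma=\gamma\circ L^{-1}$ is a natural parametrization. Its extension to $\R$ is uniformly continuous, since it has limits at $\pm\infty$. Translate time so that $\wh\gamma_\eta\circ L_\eta=\gamma_\eta$. By \eqref{eq:clock}, $\wh\gamma_\eta-\wh\gamma\to0$ in probability, uniformly on $L_\eta([\eps,1-\eps])$. With probability tending to one, $L_\eta(\eps)\le L(2\eps)$. At times before $L_\eta(\eps)$, both curves are then within $\diam\gamma[0,2\eps]+o(1)$ of $a$. The same applies at $b$. Letting $\eps\to0$ proves Assertion~\ref{item:all}.

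Now assume \eqref{eq:test}. By Proposition~\ref{prop:layer} with $s=\eta$ and \eqref{eq:E2}, the expected time that $\wh\gamma_\eta$ spends in $\{d\le\delta\}$ tends to $0$ with $\delta$, uniformly in $\eta\le\delta$. Hence $T(\gamma_\eta[0,\eps])$ and $T(\gamma_\eta[1-\eps,1])$ tend to $0$ in probability as $\eta\to0$ and then $\eps\to0$. By \eqref{eq:clock}, $L$ is a.s.\ bounded and $L_\eta\to L$ in probability, uniformly on $[0,1]$. Start both clocks at $t=0$ and write $\epsilon_\eta=\sup|L_\eta-L|$. Then
\begin{equation}\label{eq:rho}
\rho(\wh\gamma_\eta,\wh\gamma)\le\epsilon_\eta+\sup|\gamma_\eta-\gamma|+\sup_{|t-t'|\le2\epsilon_\eta}|\wh\gamma(t)-\wh\gamma(t')|,
\end{equation}
which proves Assertion~\ref{item:test}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:layer}, \eqref{eq:E1}, \eqref{eq:clock}, and Fatou's lemma, $\wh\gamma$ spends zero time on $\partial\Omega$. So in every Jordan domain, the Minkowski content of a subarc avoiding $a$ and $b$ is obtained from the half-plane by conformal covariance, with no boundary contribution. Whether a rough boundary contributes was asked in \cite[Section~1]{LR15} for $4<\kappa<8$.
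\end{remark}

For Theorem~\ref{thm:rate} we need one more lemma.

\begin{lemma}\label{lem:Holder}
In the setting of Theorem~\ref{thm:rate}, let $\alpha<4/7$. Then $\P[[\wh\gamma_\eta]_\alpha>\lambda]\le C/\lambda$ for all $\lambda\ge1$ and all small $\eta$. The same holds for $\wh\gamma$.
\end{lemma}
\begin{proof}
Let $3q$ denote the square concentric with $q$ and three times as large. Call an $m$-box $q$ \emph{fast} if, in whole-plane percolation, some dual path separating black from white joins $q$ to $\partial(3q)$ in fewer than $c_1(m/\eta)^{7/4}$ steps. We claim that for any $p>0$ there are $c_1,C_1$ such that $q$ is fast with probability at most $p$ whenever $m\ge C_1\eta$.

Place a $5m\times(m/2)$ rectangle midway between each side of $q$ and the parallel side of $3q$. Take the inner approximations of these four rectangles, marked near the midpoints of their short sides. A path as above crosses one of them between its long sides. Consider the part of the crossing after its last triangle touching the first long side, and before its next triangle touching the second. Its black side is connected to the black arc of the rectangle, and its white side to the white arc. So it is a subarc of the interface of the rectangle, of diameter at least $m/4$. By Theorem~\ref{thm:Jordan}, after scaling by $1/m$ these interfaces converge for $\rho$ as $m/\eta\to\infty$, whatever the position of $q$. The limits are continuous curves, and the claim follows.

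The events that boxes are fast have finite range of dependence. So for small $p$, a Peierls argument bounds by $Ce^{-k}$ the probability that a given box belongs to a connected set of $k$ fast boxes.

Choose $\eps>0$ with $\frac74(1+2\eps)\le1/\alpha$. For small $\delta$, let $m=\delta^{1+2\eps}$ and $n=\delta^{1+\eps}$. We claim that outside an event of probability $C\exp(-\delta^{-c})$,
\begin{equation}\label{eq:slow}
T(\beta)\ge cm^{7/4}\ge c\delta^{1/\alpha}\quad\text{for all subarcs $\beta$ of $\gamma_\eta$ with }\diam\beta\ge\delta .
\end{equation}
If $m<C_1\eta$, this follows from the deterministic bound $T(\beta)\ge c\eta^{3/4}\diam\beta$. Otherwise, by Assertion~\ref{item:leave} of Lemma~\ref{lem:fresh}, we may assume that each such $\beta$ contains a point $x$ with $d(x)\ge n$. Inside $B(x,n/2)$, the subarc meets a connected set of $cn/m$ boxes $q$ and crosses each $3q\setminus q$. Outside an event of probability $Cm^{-2}e^{-cn/m}$, every such set contains a box that is not fast. This proves \eqref{eq:slow}.

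If \eqref{eq:slow} holds for all dyadic $\delta\le\delta_0$, then $[\wh\gamma_\eta]_\alpha\le C/\delta_0$. This gives the bound for $\wh\gamma_\eta$. It passes to $\wh\gamma$ by Theorem~\ref{thm:Jordan}, since $[\,\cdot\,]_\alpha$ is lower semicontinuous for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The curves $\ell_\eta$ have bounded length, so $\cE_\C(\delta)\le C\delta^{1/4}$ by \eqref{eq:E2}. The proof of \eqref{eq:SLE} therefore applies with $V=\C$. In particular, $\wh\gamma$ is natural on the closed interval $[0,T]$. Taking $s$ fixed in \eqref{eq:SLE} and Proposition~\ref{prop:length} shows that $\E[T]$ and $\E[T_\eta]$ are bounded.

Use the coupling of Proposition~\ref{prop:curve}, with exponent $u_0$, and parametrize the curves so that $\sup|\gamma_\eta-\gamma|\le6\eta^{u_0}$ outside an event of probability $C\eta^{u_0}$. Let $s=\eta^{\min\{u_0/2,1/A\}}$. Combine Proposition~\ref{prop:length}, \eqref{eq:SLE}, and \eqref{eq:area}, using $\cM_s\le Cs^{-1/4}$ on the exceptional event. This gives
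\[
\E\sup_t\big|T(\gamma_\eta[0,t])-\Mink(\gamma[0,t])\big|\le Cs^c+C\eta^{u_0}s^{-5/4}\le C\eta^{c},
\]
which contains the bound on $\E|T_\eta-T|$. By Markov's inequality, \eqref{eq:rho}, and Lemma~\ref{lem:Holder}, there is $u_1>0$ with $\P[\rho(\wh\gamma_\eta,\wh\gamma)>\eta^{u_1}]\le C\eta^{u_1}$.

Finally, fix $\alpha'\in(\alpha,4/7)$ and let $g(t)=\wh\gamma_\eta(tT_\eta)-\wh\gamma(tT)$. Given $\eps>0$, outside an event of probability $C\eta^\eps$, the two durations and the two $\alpha'$-H\"older seminorms are at most $\eta^{-\eps}$. Then $[g]_{\alpha'}\le2\eta^{-2\eps}$. Since
\[
[g]_\alpha\le(2\sup|g|)^{1-\alpha/\alpha'}[g]_{\alpha'}^{\alpha/\alpha'},
\]
choosing $\eps$ small concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spiral}]
Define $\theta_s$ by $|g'(\theta_s)|=s$. The turns of $\ell$ beyond $\theta_s$ are $O(s)$ apart, so
\[
\Area(\ell^s)\asymp g(\theta_s)^2+s\int_{10}^{\theta_s}g(\theta)\,d\theta\asymp g(\theta_s)^2.
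\]
This gives $\cM_s(\ell)\asymp(\log1/s)^{-7q/4}$, and the first assertion follows.

Let $q\le4/7$, let $f$ map $(\bH,0,\infty)$ to $(\Omega,a,b)$, and put $r_k=d(f(4^{-k}i))$. From any point of the geodesic $f(i\R_+)$, both boundary arcs have harmonic measure $1/2$. By Beurling's estimate, both are within distance $Cd$ of that point. Hence $d\ge c|g'(\theta)|$ at the points of the geodesic with large angle $\theta$. By Koebe distortion,
\[
\sum_{k\ge0}r_k^{7/4}\ge c\int_{f(i(0,1])}d(z)^{3/4}|dz|\ge c\int^\infty|g'(\theta)|^{3/4}g(\theta)\,d\theta\asymp\int^\infty\frac{d\theta}{\theta(\log\theta)^{7q/4}}=\infty .
\]
Let $4^{-7k/4}X_k$ be the natural time that $f^{-1}(\gamma)$ spends in $4^{-k}B(i,1/2)$. These disks are disjoint, so the total duration $T$ of $\wh\gamma$ is at least $c\sum_kr_k^{7/4}X_k$. By scaling, the $X_k$ are identically distributed, and $\P[X_k\ge p]\ge p$ for some $p>0$. If $T<\infty$ a.s., choose $t$ with $\P[T>t]\le p/2$. Then
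\[
t\ge\E[T\1_{T\le t}]\ge c\sum_kr_k^{7/4}p^2/2=\infty,
\]
a contradiction. So $\P[T=\infty]>0$. By \eqref{eq:clock}, $\liminf_{\eta\to0}\P[T_\eta>t]\ge\P[T=\infty]$ for every $t$, so $T_\eta$ is not tight.
\end{proof}

\end{document}
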